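\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}

\title{Uniqueness and nondegeneracy of the critical nucleus in the Lotka-Volterra system under strong competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the localized steady states of the two-species Lotka-Volterra competition-diffusion system under strong competition, in every space dimension and for all values of the coefficients. The species that advances along the bistable front has exactly one such state up to translation, and the other species has none. This state is nondegenerate. It is a critical nucleus: any larger population invades and any smaller one dies out. The result is an analogue of Kwong's uniqueness theorem for a system that is not a gradient system. The main step is to prove that the second radial eigenvalue of the linearized problem is never critical. For this we combine total positivity, the convexity of the phase curve and a family of discontinuous test functions. A two-parameter shooting argument then gives uniqueness.
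\end{abstract}

\section{Introduction}
We consider the competition-diffusion system
\begin{equation}\label{model}
\left\{\begin{array}{lll}
u_t=\Delta u+u(1-u-av)&\text{in}&(0,\infty)\times\R^N,\\
v_t=d\Delta v+v(1-v-bu)&\text{in}&(0,\infty)\times\R^N,
\end{array}\right.
\end{equation}
with $N\ge1$, $d>0$ and $a,b>1$. Both exclusion states $(1,0)$ and $(0,1)$ are stable. By \cite{gardner} and \cite[Theorem 2.1]{kan95}, there is exactly one $c=c(a,b,d)$ for which \eqref{model} has a planar front $(u,v)(x_1-ct)$ with $u'<0<v'$ that joins $(1,0)$ at $-\infty$ to $(0,1)$ at $+\infty$. The species $u$ advances when $c>0$.

The sign of $c$ is now understood. Kenne \cite{kenne} proved that for $a=b$ it is the sign of $1-d$, so that the faster diffuser advances. He also pointed out that this does not decide the fate of a given population. Since $(0,1)$ is stable, a small population of $u$ dies out even when $c>0$. As in nucleation theory, one expects the barrier to invasion to be an unstable localized steady state, the critical nucleus. We call \emph{ground state} a classical solution of
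\begin{equation}\label{gs}
\left\{\begin{array}{l}
\Delta u+u(1-u-av)=0,\qquad d\Delta v+v(1-v-bu)=0\qquad\text{in }\R^N,\\
u>0,\quad v>0,\qquad (u,v)\to(0,1)\ \text{ as }|x|\to\infty.
\end{array}\right.
\end{equation}
The question that follows the sign problem is therefore:

\emph{Does the advancing species have a single, well-defined critical nucleus?}

Our main result answers it without any restriction on the parameters.

\begin{theorem}\label{main}
Let $N\ge1$, $a,b>1$ and $d>0$.
\begin{enumerate}
\item[(i)] If $c\le0$, there is no ground state. If $c>0$, there is exactly one up to translation. It is radial about a point, with $u'<0<v'$ for $r>0$.
\item[(ii)] The ground state is nondegenerate: the kernel in $H^2(\R^N)^2$ of the linearization of \eqref{gs} is spanned by $\partial_j(u,v)$, $1\le j\le N$.
\end{enumerate}
\end{theorem}

In the symmetric case $a=b$ with $d\neq1$, the faster diffuser thus has exactly one nucleus and the slower one has none. The name is justified by the following statement.

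\begin{corollary}\label{cor}
Let $c>0$ and let $(u,v)$ be the ground state. Let $(u_0,v_0)\not\equiv(u,v)$ be continuous initial data with values in $[0,1]^2$. If $u_0\ge u$ and $v_0\le v$, the solution of \eqref{model} tends to $(1,0)$ locally uniformly. If $u_0\le u$ and $v_0\ge v$, it tends to $(0,1)$ uniformly.
\end{corollary}

A relative growth rate $\rho$ in the second equation only replaces $d$ by $d/\rho$ in \eqref{gs}. Hence Theorem \ref{main} covers the general four-parameter model.

\section{Related works and our contribution}
The sign problem is reviewed in \cite{girardin}. The symmetric case was settled in \cite{kenne}. Ma, Xiao and Zhou \cite[Theorem 1.3]{mxz} then showed that $c>0$ if and only if $a<K_b(d)$, where $K_b$ decreases from $b^2$ to $\sqrt b$ and $K_b(1)=b$; see also \cite{kenne2}. This locates the region where the ground state exists. Successful invasions are described in \cite{pwz}.

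Localized steady states of \eqref{model} have mostly been studied on the line. Standing waves were treated by Kan-on \cite{kan96}, and Marion and Volpert \cite{mv} related the existence of pulses to the sign of the wave speed. Radial solutions of the Neumann problem in a ball are discussed in \cite{kan15}. To our knowledge, uniqueness and nondegeneracy for \eqref{gs} were not known in any dimension $N\ge2$.

For a single equation these questions have a long history, with contributions by Coffman \cite{coffman}, Kwong \cite{kwong}, McLeod \cite{mcleod}, Ouyang and Shi \cite{os}, and Serrin and Tang \cite{st}. The role of ground states as thresholds is established in \cite{dm,polacik}. Uniqueness has recently been proved for several systems: the cubic Schr\"odinger system with equal frequencies \cite{clwy}, a quadratic Schr\"odinger system \cite{cw} and the Lane-Emden system with mass \cite{le}. All three come from a Lagrangian. System \eqref{gs} is not a gradient system, and we have no energy or Pohozaev identity at our disposal.

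Our contribution is the uniqueness and the nondegeneracy in Theorem \ref{main}. The existence criterion comes out of the same construction. We borrow the outline of the scalar proofs \cite{coffman,kwong,mcleod}: shoot from the centre, start from the lowest ground state, and test the linearized equation against combinations of $u$ and $ru'$. Sturm's theory is replaced by the compound kernels of Gantmacher and Krein \cite{gk}. Our use of supporting lines in the $(u,v)$-plane is in the spirit of the N-barrier method \cite{ch}. The new difficulty is that the two components of a null vector vanish at two unrelated radii. We overcome it with test functions that jump at these radii and that are adapted to the convexity of the phase curve.

Section \ref{sec:radial} constructs a one-parameter family of radial solutions containing all ground states, and proves the convexity property. Section \ref{sec:second} contains the key spectral result. The main theorem is proved in Section \ref{sec:proof}. Two auxiliary lemmas are proved in the appendix.

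\section{The monotone radial solutions}\label{sec:radial}
\subsubsection*{Notations}
We put $w=1-v$ and $U=(u,w)$. Inequalities between vectors are componentwise. Let
\[
M=ab-1,\quad u^*=\frac{a-1}M,\quad v^*=\frac{b-1}M,\quad p=1-u-av,\quad e=bu+v-1=bu-w.
\]
Then
\begin{equation}\label{pe}
p+ae=M(u-u^*),
\end{equation}
and the stationary system reads
\begin{equation}\label{coop}
-\Delta u=F:=up,\qquad -d\Delta w=H:=ve.
\end{equation}
It is cooperative for $U\in[0,1]^2$, since $F_w=au$ and $H_u=bv$. Its constant solutions are $U=(0,0)$, $(1,1)$, $(0,1)$ and $C=(u^*,1-v^*)$. For $N=1$, radial means even.

\begin{lemma}\label{sym}
A ground state satisfies $0<u,w<1$ and decays exponentially together with its derivatives. It is radial about a point, with $U'<0$ for $r>0$. If a ground state exists, then $c>0$.
\end{lemma}

\begin{proof}
The bounds follow from the maximum principle. The decay is standard, since the Jacobian of $(F,H)$ at $U=0$ is triangular with negative diagonal. Let $K$ be the compact set of Lemma \ref{comp}. It is nonempty, for otherwise that lemma with $V=0$ would give $U\le0$.

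We use moving planes as in \cite{bs}. Let $U^\lambda$ be the reflection of $U$ in $\{x_1=\lambda\}$. For large $\lambda$, Lemma \ref{comp} and the strong maximum principle give $U<U^\lambda$ in $\{x_1>\lambda\}$. Decrease $\lambda$ as long as this holds, down to a value $\lambda_0$, which is finite because $U$ is positive and decays. If $U\not\equiv U^{\lambda_0}$, the strong maximum principle and Hopf's lemma show that the inequality persists on $K\cap\{x_1>\lambda\}$ for slightly smaller $\lambda$. By Lemma \ref{comp} it then persists on the half-space, a contradiction. So $U\equiv U^{\lambda_0}$, and $\partial_1U<0$ for $x_1>\lambda_0$ by Hopf's lemma. This applies in every direction.

Suppose $c\le0$ and let $\Phi$ be the front, written in the variables $(u,w)$. As $c\Phi'\ge0$, each $\Phi(x_1-h)$ is a supersolution of \eqref{coop}. For large $h$ it lies above $U$ on $K$, hence everywhere. At the smallest such $h$ the inequality is strict by the strong maximum principle. Lemma \ref{comp} then allows us to decrease $h$ further, a contradiction.
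\end{proof}

\begin{lemma}\label{linger}
There are $\eta_1,\Lambda>0$ such that no radial solution of \eqref{coop} satisfies $U'<0$ and $|U-C|\le\eta_1$ on an interval of length $\Lambda$.
\end{lemma}

\begin{proof}
The Jacobian of $(F,H/d)$ at $C$ has positive off-diagonal entries and negative determinant. So it has a positive left eigenvector $\nu$ with eigenvalue $\lambda>0$. For small $\eta_1$, the positive function $Y=-r^{(N-1)/2}\nu\cdot U'$ satisfies $Y''+\big(\frac\lambda2-\frac{N^2-1}{4r^2}\big)Y\le0$. For large $\Lambda$, this contradicts Sturm's theorem on the second half of the interval.
\end{proof}

\begin{proposition}\label{shoot}
For every $\alpha\in(u^*,1)$ there is exactly one $\beta>0$ such that the radial solution $U_\alpha$ with $u(0)=\alpha$, $v(0)=\beta$ satisfies $U'<0<U$ on an interval $(0,R)$ and one of the following holds:
\[
(\cN)\ \ R<\infty,\ U'(R)=0;\qquad(\cD)\ \ R<\infty,\ U(R)=0;\qquad(\cG)\ \ R=\infty,\ U(\infty)=0.
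\]
Denote by $\cN,\cD,\cG$ the corresponding sets of $\alpha$. Then $\beta(\alpha)$ and $R(\alpha)\in(0,\infty]$ are continuous, and $\cN,\cD$ are open. The ground states are the translates of the $U_\alpha$ with $\alpha\in\cG$. If $\alpha\in\cN$, then $u(R)<u^*$. If $\alpha$ is close to $u^*$, then $\alpha\in\cN$ and $R(\alpha)\le\Lambda$.
\end{proposition}

\begin{proof}
Consider data with $u,v>0$ at the centre. If $p=0<e$ there, then $v$ grows quadratically, so $u'>0$ for small $r$. If $e=0<p$, then similarly $w'>0$ for small $r$. Hence $U'<0$ near $0$ if and only if $p,e>0$ at the centre, that is,
\[
u^*<\alpha<1,\qquad \beta\in I_\alpha:=\big(\max\{0,1-b\alpha\},\,(1-\alpha)/a\big).
\]
For such data, let $(0,R)$ be the maximal interval on which $U'<0<U$. If $R=\infty$, then $U$ tends to a constant solution, which is $0$ by Lemma \ref{linger}. If $R<\infty$, at least one of the following holds:
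\[
\text{(A)}\ \ u'(R)=0\text{ or }w(R)=0;\qquad\text{(B)}\ \ w'(R)=0\text{ or }u(R)=0.
\]
On $(0,R)$, each of $u,w,-u',-w'$ is a positive supersolution of a scalar linear equation. By Hopf's lemma, a zero of any of them at $R$ is simple. It follows that $R$ is a continuous function of the data, and that the cases ``(A) only'' and ``(B) only'' are open. It also follows that (A) and (B) hold together exactly in the cases $(\cN)$ and $(\cD)$. In case $(\cN)$ we have $U''(R)>0$, so $p,e<0$ at $R$, and $u(R)<u^*$ by \eqref{pe}.

\emph{Existence of $\beta$.} By the first two observations and continuity, we have (A) only near the upper end of $I_\alpha$, and (B) only near the lower end if $\alpha<1/b$. If $\alpha\ge1/b$, the lower end is $\beta=0$. There $v\equiv0$ and $\Delta u+u(1-u)=0$, so $u$ decreases and crosses zero transversally. Hence we again have (B) only for small $\beta>0$. Since $I_\alpha$ is connected, some $\beta$ belongs to neither open case.

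\emph{Uniqueness of $\beta$.} Let $U,\tilde U$ be two such solutions with the same $\alpha$ and with $\beta>\tilde\beta$. The functions $W_1=r^{N-1}(u'\tilde u-u\tilde u')$ and $W_2=r^{N-1}(v'\tilde v-v\tilde v')$ satisfy
\[
W_1'=r^{N-1}u\tilde u\,[u-\tilde u+a(v-\tilde v)],\qquad dW_2'=r^{N-1}v\tilde v\,[v-\tilde v+b(u-\tilde u)].
\]
So $W_1,W_2$ are positive and increasing, and $u/\tilde u$, $v/\tilde v$ increase, up to $R_0=\min\{R,\tilde R\}$. If $R_0=\infty$, this contradicts $v/\tilde v\to1$. If $R_0<\infty$, one of four conditions holds at $R_0$. The condition $U'=0$ gives $W_2\le0$. The conditions $U=0$ and $\tilde U'=0$ give $W_1\le0$. The condition $\tilde U=0$ gives $v>1$. All are impossible.

Therefore we have (A) only for $\beta>\beta(\alpha)$ and (B) only for $\beta<\beta(\alpha)$. Openness of these cases gives the continuity of $\beta(\alpha)$, and then $\cN$ and $\cD$ are open. Finally, $I_\alpha$ shrinks to $\{v^*\}$ as $\alpha\downarrow u^*$, so $U_\alpha\to C$ on $[0,\Lambda]$. Lemma \ref{linger} gives the last assertion.
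\end{proof}

By monotonicity, if $\tilde\alpha\to\alpha\in\cG$, then $U_{\tilde\alpha}-U_\alpha\to0$ uniformly on $[0,R(\tilde\alpha)]$.

\begin{proposition}\label{convex}
Let $\alpha\in\cD\cup\cG$ and $U=U_\alpha$. Then $v$ is a strictly convex function of $u$. The slope $\sigma=w'/u'$ is strictly increasing in $r$, and on $(0,R)$
\begin{equation}\label{slope}
\frac v{1-u}\le\sigma\le\frac wu,\qquad d\sigma F\le H.
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma$ be the curve $(u,v)$, including its end point $(0,1)$. Consider the lower boundary of the convex hull of $\gamma\cup\{(1,0)\}$. We claim that the only segment it contains is the one from $(\alpha,\beta)$ to $(1,0)$.

Otherwise there is another segment $[X_1,X_2]$, with ends in $\gamma\cup\{(1,0)\}$, on a supporting line $\lambda u+v=m$. Here $\lambda>0$ and $0<m\le\min\{1,\lambda\}$. The function $s=\lambda u+v$ satisfies
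\[
s\ge m,\qquad\Delta s=\Psi(u,v):=H/d-\lambda F.
\]
We have $\Psi(X_i)\ge0$, because either $s$ has a minimum at $X_i$, or $X_i$ is $(0,1)$ or $(1,0)$. At the points where the line meets the axes,
\[
\Psi(0,m)=m(m-1)/d\le0,\qquad\Psi(m/\lambda,0)=-m(1-m/\lambda)\le0.
\]
If one of these values is negative, the quadratic function $\Psi$ must be strictly concave along the line. If both vanish, the line is $u+v=1$, on which $\Psi=(a-1+(b-1)/d)uv$. In both cases $\Psi>0$ on the open segment $(X_1,X_2)$.

Since $v/u$ increases with $r$, each point of the arc of $\gamma$ above this segment has the form $tY$, with $t\ge1$ and $Y\in(X_1,X_2)$. The quadratic part of $\Psi$ has positive coefficients, so $\Psi(tY)\ge t\Psi(Y)>0$. Thus $\Delta s>0$ in the corresponding ball or annulus, and $s=m$ on its boundary (as a limit at infinity if it is unbounded). This contradicts $s\ge m$ and proves the claim.

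So $\gamma$ is strictly convex, and it stays convex when extended to $(1,0)$. Comparing $\sigma$ with the slopes of the chords to $(1,0)$ and $(0,1)$ gives the first part of \eqref{slope}. The second part follows from $\sigma'=(H/d-\sigma F)/|u'|$.
\end{proof}

We record the consequences used below. Let $r_*$ be the radius at which $u=u^*$.
\begin{enumerate}
\item[(C1)] The functions $u/w$ and $j:=e/(bu)=1-w/(bu)$ are strictly decreasing in $r$. For $\kappa\le1$, the function $(1-\kappa u)/v=(1-u)/v+(1-\kappa)u/v$ is nonincreasing.
\item[(C2)] If $p>0$, then $e>0$. By \eqref{pe}, $e>0$ on $[0,r_*)$, and hence $v(r_*)\ge v^*$. Wherever $e\ge0$, we have $dF\le(1-u)e$.
\item[(C3)] If $0<\gamma\le1$ and $\kappa bu+\gamma v-1$ vanishes at $s\in(0,R)$, then it is $\ge0$ before $s$ and $\le0$ after $s$. Indeed, it is convex in $u$ and nonpositive at $u=0$.
\end{enumerate}

\section{The second eigenvalue of the linearized problem}\label{sec:second}
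Given two radial solutions $U,\tilde U$ of \eqref{coop} in a ball $B_R$, $R\le\infty$, set
\[
\LL_1=-\Delta+u+\tilde u+a\tilde v-1,\qquad\LL_2=-d\Delta+v+\tilde v+b\tilde u-1.
\]
The difference $(\varphi,\psi)=U-\tilde U$ solves
\begin{equation}\label{lin}
\LL_1\varphi=au\psi,\qquad\LL_2\psi=bv\varphi.
\end{equation}
For $\tilde U=U$, \eqref{lin} is the linearized system. We use these operators in the following settings.
\begin{itemize}
\item $U=\tilde U=U_\alpha$ with $\alpha\in\cD\cup\cG$, on $B_{R(\alpha)}$ or on a smaller ball, with Dirichlet conditions if $R<\infty$.
\item $U$ is a ground state and $\tilde U=U_\alpha$, on $B_{R(\alpha)}$, with Neumann conditions if $\alpha\in\cN$ and Dirichlet conditions if $\alpha\in\cD$.
\item $U$ is a ground state and $\tilde U=C$, on any ball, with Neumann conditions.
\end{itemize}
In each setting $\LL_1$ and $\LL_2$ are positive definite. Indeed $\LL_1\tilde u=u\tilde u>0$ and $\LL_2\tilde v=v\tilde v>0$, and for $R=\infty$ the potentials have positive limits. Let $K_i=\LL_i^{-1}$ on radial $L^2$ functions. Then \eqref{lin} with homogeneous boundary conditions is equivalent to $\varphi=T\varphi$, where
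\[
T=K_1\,(au)\,K_2\,(bv).
\]
The next lemma is proved in the appendix.

\begin{lemma}\label{tp}
\begin{enumerate}
\item[(a)] $T$ is compact and has simple eigenvalues $t_1>t_2>0$. All other eigenvalues have modulus less than $t_2$.
\item[(b)] If $t_2=1$, the adjoint problem $\LL_1P=bvQ$, $\LL_2Q=auP$ has a solution for which there are $r_1,r_2\in(0,R)$ such that $P$ has the strict sign of $r_1-r$ and $Q$ that of $r_2-r$ on $[0,R)$. In the Neumann case, $P(R),Q(R)<0$.
\item[(c)] Suppose that $R_n\to R\in(0,\infty]$, that the type of boundary condition is fixed if $R<\infty$, and that $U_n-U$ and $\tilde U_n-\tilde U$ tend to $0$ uniformly on $[0,R_n]$. Then $t_1$ and $t_2$ converge. In the Neumann case with $U$ fixed, $t_2\to0$ as $R\to0$.
\item[(d)] Let $R<\infty$ and $t_2<1<t_1$. If a radial solution of \eqref{lin} has positive boundary data in both components (values in the Dirichlet case, derivatives in the Neumann case), then $\varphi(0)<0$.
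\end{enumerate}
\end{lemma}

We write $t_i(\alpha)$ for the eigenvalues when $U=\tilde U=U_\alpha$ and $R=R(\alpha)$. The central result of the paper is the following.

\begin{theorem}\label{key}
For every $\alpha\in\cD\cup\cG$ we have $t_2(\alpha)\ne1$.
\end{theorem}

\begin{proof}
Suppose that $t_2(\alpha)=1$, and take $P,Q,r_1,r_2$ from Lemma \ref{tp}(b). If $R=\infty$, then $P,Q$ and their derivatives decay exponentially. Here $\LL_1=-\Delta+u-p$ and $\LL_2=-d\Delta+v+e$.

\medskip\noindent\textbf{Test functions.}
Let $\varphi,\psi$ be radial, piecewise $C^2$, regular at $0$, and bounded together with their first two derivatives on each piece. We call the pair \emph{admissible} if the following conditions hold.
\begin{itemize}
\item $\varphi$ is $C^1$ except at $r_1$, where its jump $[\varphi]$ is nonnegative.
\item $\psi$ is $C^1$ except at $r_2$, where $[\psi]\ge0$, and possibly at one point $\mu<r_2$, where $\psi$ is continuous and $[\psi']\ge0$.
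\item If $R<\infty$, then $\varphi(R),\psi(R)\ge0$.
\end{itemize}
Put $f=au\psi-\LL_1\varphi$ and $g=bv\varphi-\LL_2\psi$ on each piece. Green's formula gives
\begin{multline*}
\int_0^R(fP+gQ)r^{N-1}dr=r_1^{N-1}P'(r_1)[\varphi]+d\,r_2^{N-1}Q'(r_2)[\psi]\\
-d\mu^{N-1}Q(\mu)[\psi']-R^{N-1}(\varphi P'+d\psi Q')(R)\le0,
\end{multline*}
where the last term is absent if $R=\infty$. We therefore reach a contradiction once we find an admissible pair with
\begin{equation}\label{goal}
(r_1-r)f\ge0,\qquad(r_2-r)g\ge0,\qquad(f,g)\not\equiv0.
\end{equation}

Direct computation gives
\begin{equation}\label{ids}
\LL_1u=u^2,\quad\LL_2v=v^2,\quad\LL_2w=e+vw,\quad\LL_2u=dF+(e+v)u.
\end{equation}
By scaling, the nonnegative pair $(\zeta_1,\zeta_2)=-\frac r2U'$ has $(f,g)=(F,H)$. For a constant $\kappa$ and a function $y$, define
\[
Z[\kappa,y]=\big(\zeta_1+(\kappa-1)u,\ \zeta_2-y\big),\qquad p_\kappa=1-\kappa u-av.
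\]
For this pair,
\begin{equation}\label{fg}
f=u(p_\kappa-ay),\qquad g=v(\kappa bu-w)+\LL_2y.
\end{equation}
The condition at $R$ holds whenever $y(R)\le0$.

\medskip\noindent\textbf{Case 1: $v(r_2)\ge v^*$.}
For $y=(\gamma-1)v$, \eqref{fg} becomes
\[
f=u(1-\kappa u-a\gamma v),\qquad g=v(\kappa bu+\gamma v-1).
\]
As $r\to R$ we have $f/u\to1-a\gamma$ and $g/v\to\gamma-1$, so $(f,g)\not\equiv0$ near $R$. Let
\[
s=\min\{r_2,r_*\},\qquad\kappa_0=u^*/u(s),\qquad\gamma_0=v^*/v(s).
\]
Both constants lie in $(0,1]$, by (C2). The functions
\[
\ell_1=1-\kappa_0u-a\gamma_0v,\qquad\ell_2=\kappa_0bu+\gamma_0v-1
\]
vanish at $s$. By (C1) and (C3), both are $\ge0$ before $s$ and $\le0$ after $s$.

\emph{Subcase 1a: $r_1,r_2\ge r_*$.} Then $s=r_*$ and $\kappa_0=1$, so $(\varphi_0,\psi_0)=Z[1,(\gamma_0-1)v]$ is nonnegative. Take $\varphi=\varphi_0\mathbf 1_{r>r_1}$ and $\psi=\psi_0\mathbf 1_{r>r_2}$. For $r<r_1$ we have $f=au\psi\ge0$, and for $r>r_1$ we have $f\le u\ell_1\le0$. In the same way $g\ge0$ for $r<r_2$ and $g\le v\ell_2\le0$ for $r>r_2$.

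\emph{Subcase 1b: $\min\{r_1,r_2\}<r_*$.} Define $\gamma_1$ and $\kappa_1$ by
\[
1-\kappa_0u-a\gamma_1v=0\ \text{ at }r_1,\qquad\kappa_1bu+\gamma_0v-1=0\ \text{ at }r_2.
\]
If $r_2\le r_*$, then $\kappa_1=\kappa_0$. Otherwise $r_1<s<r_2$ and $\kappa_1\ge\kappa_0$. Take $Z[\kappa,(\gamma-1)v]$ with
\[
\kappa=\begin{cases}\kappa_0,&r<r_1,\\\kappa_1,&r>r_1,\end{cases}\qquad
\gamma=\begin{cases}\max\{\gamma_0,\gamma_1\},&r<r_2,\\\min\{\gamma_0,\gamma_1\},&r>r_2.\end{cases}
\]
This pair is admissible.

If $r_1\le s$, then $\gamma_1\ge\gamma_0$. By (C1), $f$ has the sign of $r_1-r$ on $(0,r_2)$, and $f\le u\ell_1\le0$ after $r_2$. If $r_1>s$, then $s=r_2$, $\kappa\equiv\kappa_0$ and $\gamma_1\le\gamma_0$. So $f=u\ell_1\ge0$ before $r_2$, and $f$ has the sign of $r_1-r$ after $r_2$.

Where $\kappa=\kappa_1$, the function $g$ has the sign of $r_2-r$, by (C3) and the choice of $\gamma$. Where $\kappa\ne\kappa_1$, we have $r<r_1<s$ and $g\ge v\ell_2\ge0$. Thus \eqref{goal} holds.

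\medskip\noindent\textbf{Case 2: $v(r_2)<v^*$.}
By (C2), $r_2<r_*$ and $e>0$ on $[0,r_2]$.

\emph{Subcase 2a: $e\ge Mvw$ at $r_2$.} Let $\delta$ be the value of $u/(aw)$ at $r_2$. Take $\varphi=-u\mathbf 1_{r<r_1}$ and $\psi=-\delta w\mathbf 1_{r<r_2}$. For $r<\min\{r_1,r_2\}$,
\[
f=u(u-a\delta w)>0,\qquad g=\delta(e+vw)-buv=buv\,[\delta(1+jw/v)-1]\ge0.
\]
Indeed, the last bracket is decreasing on $[0,r_2]$ and is nonnegative at $r_2$ by assumption. If $r_1<r<r_2$, then $f=-a\delta uw<0$ and $g=\delta(e+vw)>0$. If $r_2<r<r_1$, then $f=u^2>0$ and $g=-buv<0$. Beyond both radii $f=g=0$. So \eqref{goal} holds.

\emph{Subcase 2b: $e<Mvw$ at $r_2$.} We use a single constant $\kappa<1$ and glue several choices of $y$.

\smallskip\noindent\emph{Step 1: the choice $y=\delta w$.} Here $g$ equals
\begin{equation}\label{Gam}
\Gamma_{\kappa,\delta}:=v(\kappa bu-w)+\delta(e+vw)=buv\,\big[(1+\delta w/v)\,j-(1-\kappa-\delta)\big].
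\end{equation}
For $\delta\ge0$, the product $(1+\delta w/v)j$ decreases while $e>0$ and is nonpositive afterwards. Hence, if $\delta\ge0$ and $e(s)>0$,
\begin{equation}\label{Gmon}
\Gamma_{\kappa,\delta}(s)\ge0\ \Rightarrow\ \Gamma_{\kappa,\delta}\ge0\text{ on }(0,s),\qquad
\Gamma_{\kappa,\delta}(s)\le0\ \Rightarrow\ \Gamma_{\kappa,\delta}\le0\text{ on }(s,R).
\end{equation}
Also, $\Gamma_{\kappa,\delta}$ increases with $\delta$ wherever $e>0$.

\smallskip\noindent\emph{Step 2: the choice $y=p_\kappa/a$.} Here $f=0$, and \eqref{ids} gives $g=G_\kappa/a$, where
\[
G_\kappa=(1-\kappa u)e+M(\kappa u-u^*)v-\kappa dF=\kappa uD+e-(a-1)v,\qquad D:=Mv-e-dp.
\]
Write $p_\kappa/a=\vartheta w$. Then
\[
\vartheta=1-\frac{a-1+\kappa u}{aw},\qquad\vartheta'=\frac{|u'|}{aw^2}\,\chi,\qquad\chi:=\kappa w-(a-1+\kappa u)\sigma.
\]
If $\kappa\le0$, then $\chi<0$ by \eqref{slope}. If $\kappa>0$, then $\chi'=-(a-1+\kappa u)\sigma'$, so $\chi$ is strictly decreasing. Since $\vartheta\to-\infty$ at $R$, there is $m\in[0,R)$ such that $\vartheta$ strictly increases on $[0,m]$ and strictly decreases on $[m,R)$.

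Suppose that $m>0$, so that $0<\kappa<1$ and $\chi\ge0$ on $(0,m]$. Together with $\sigma\ge v/(1-u)$, this gives $\kappa p\ge(1-\kappa)(a-1)v$. Hence $p>0$, $e>0$ and $u>u^*$ on $(0,m]$. We claim that
\begin{equation}\label{cross}
G_\kappa'<0\quad\text{at every zero of $G_\kappa$ in }(0,m].
\end{equation}
Differentiating along the curve with respect to $u$, we find
\[
v\frac{d}{du}\Big(\frac{G_\kappa}v\Big)=\kappa D+\frac\sigma v\big[(1-\kappa u)e-\kappa dF\big]+\big[(1-\kappa u)(b-\sigma)-\kappa du(a\sigma-1)\big].
\]
By (C2), the first bracket is at least $(1-\kappa)e>0$. For the second bracket, \eqref{slope} and (C2) give
\[
(1-\kappa u)(b-\sigma)\ge\kappa(1-u)e/u\ge\kappa dp.
\]
On the other hand, $\chi\ge0$ gives $\sigma\le w/(a-1+u)$, so $a\sigma-1\le p/(a-1+u)\le p/u$. Thus the second bracket is nonnegative. Finally, (C2) and $u>u^*$ give
\[
uD\ge Muv-e>(a-1)v-e.
\]
At a zero of $G_\kappa$ the right-hand side equals $\kappa uD$, so $D>0$. Since $u'<0$, this proves \eqref{cross}.

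The function $(\vartheta(m)-\vartheta)w$ is nonnegative and vanishes at $m$. So $\LL_2$ applied to it is nonpositive at $m$, which means that
\begin{equation}\label{touch}
a\,\Gamma_{\kappa,\vartheta(m)}(m)\le G_\kappa(m).
\end{equation}

\smallskip\noindent\emph{Step 3: the choice of $\kappa$.} In this paragraph all functions are evaluated at $r_2$. The quantity $A(\kappa)=\Gamma_{\kappa,\vartheta}$ is affine in $\kappa$, with slope $u(Mvw-e)/(aw)>0$. At its zero $\bar\kappa$ one finds
\[
\vartheta=\frac{Mv(v^*-v)}{Mvw-e}>0,
\]
and then $\bar\kappa<1$ by \eqref{Gam}. If $\chi\le0$ for $\kappa=\bar\kappa$, we choose
\begin{enumerate}
\item[(I)] $\kappa=\bar\kappa$. Then $m\le r_2$ and $A(\kappa)=0$.
\end{enumerate}
Otherwise $\chi$, which is affine in $\kappa$ and negative at $\kappa=0$, vanishes at some $\kappa'\in(0,\bar\kappa)$. Note that $G_1\ge M(u-u^*)v>0$ by (C2). We then choose
\begin{enumerate}
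\item[(II)] $\kappa=\kappa'$ if $G_{\kappa'}\ge0$. Then $m=r_2$ and $A(\kappa)<0$.
\item[(III)] $\kappa\in(\kappa',1)$ with $G_\kappa=0$ if $G_{\kappa'}<0$. Then $m>r_2$.
\end{enumerate}

Let $n=\max\{m,r_2\}$ and $\delta=\vartheta(n)$. In all three cases $e>0$ on $[0,n]$ and $\delta>0$; in (II) and (III) use $p_\kappa\ge p>0$ at $m$. Moreover,
\begin{align}
&G_\kappa\ge0\ \text{ on }(0,\min\{m,r_2\}),\qquad G_\kappa\le0\ \text{ on }(r_2,n),\label{p1}\\
&\Gamma_{\kappa,\delta}(n)\le0,\qquad\Gamma_{\kappa,\delta}\ge0\ \text{ on }(0,r_2)\ \text{ if }m<r_2.\label{p2}
\end{align}
In case (I), \eqref{p2} follows from \eqref{Gmon}. If $m>0$, then $\vartheta(m)\ge\delta$ and \eqref{touch} give $G_\kappa(m)\ge0$, so \eqref{p1} follows from \eqref{cross}. In cases (II) and (III), \eqref{p1} follows from \eqref{cross}. Then \eqref{p2} is $A(\kappa)<0$ in case (II), and follows from \eqref{touch} in case (III).

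\smallskip\noindent\emph{Step 4: definition of $y$ on $(0,r_2)$.} If $m\ge r_2$, take $y=\vartheta w$. Then $f=0$ and $g\ge0$.

If $m<r_2$, let $\delta^-\ge\delta$ be the maximum of $\vartheta$ on $[\min\{r_1,r_2\},R)$. Let $\mu\le m$ be the first point of $[0,R)$ at which $\vartheta\ge\delta^-$. Take $y=\vartheta w$ on $(0,\mu)$ and $y=\delta^-w$ on $(\mu,r_2)$. On $(0,\mu)$ we have $f=0$, and $g\ge0$ by \eqref{p1}. On $(\mu,r_2)$, the function $f=auw(\vartheta-\delta^-)$ has the sign of $r_1-r$, and $g=\Gamma_{\kappa,\delta^-}\ge\Gamma_{\kappa,\delta}\ge0$. If $\mu>0$, then $y$ is continuous at $\mu$ and $[\psi']=\vartheta'(\mu)w(\mu)\ge0$.

In both situations $y(r_2-)\ge(\vartheta w)(r_2)$.

\smallskip\noindent\emph{Step 5: definition of $y$ on $(r_2,R)$.} Let
\[
h=\begin{cases}\delta w&\text{if }r_1\le n,\\
\vartheta(r_1)\,w&\text{if }r_1>n\text{ and }\vartheta(r_1)\ge0,\\
\dfrac{p_\kappa(r_1)}{av(r_1)}\,v&\text{if }r_1>n\text{ and }\vartheta(r_1)<0.\end{cases}
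\]
Then $\delta w-h=c_1w+c_2v$ with $0\le c_1\le\delta$ and $c_2\ge0$, and $c_1=c_2=0$ if $r_1\le n$. Take
\[
y=\vartheta w-c_1w-c_2v\ \text{ on }(r_2,n),\qquad y=h\ \text{ on }(n,R).
\]
If $n>r_2$, then $n=m$ and $y$ is $C^1$ there. Also $y(r_2+)\le(\vartheta w)(r_2)$ and $y(R)=-c_2\le0$. So $Z[\kappa,y]$ is admissible.

On $(r_2,n)$, the function $f=au(c_1w+c_2v)$ is nonnegative and vanishes if $r_1\le n$. There $g\le G_\kappa/a\le0$, by \eqref{ids} and \eqref{p1}. On $(n,R)$, the function $f=u(p_\kappa-ah)$ has the sign of $r_1-r$, because $\vartheta$ and $p_\kappa/v$ are nonincreasing there. On the same interval $g=\Gamma_{\kappa,\delta-c_1}-c_2v^2\le0$, by \eqref{p2} and \eqref{Gmon}. As $r\to R$ we have $f/u\to1-a+ac_2$ and $g\to-c_2$, so $(f,g)\not\equiv0$. Thus \eqref{goal} holds in every case, and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
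We need three more lemmas.

\begin{lemma}\label{exist}
If $c>0$, then $\cG\ne\emptyset$.
\end{lemma}

\begin{proof}
Otherwise $\cN=(u^*,1)$ by connectedness. Let $\alpha_n\uparrow1$. Then $U_{\alpha_n}\to(1,1)$ locally uniformly, so the radius $s_n<R(\alpha_n)$ at which $u=(1+u^*)/2$ tends to infinity. Along a subsequence, $R(\alpha_n)-s_n\to L\in(0,\infty]$, and $U_{\alpha_n}(s_n+\cdot)$ converges to a nonincreasing solution $V$ of \eqref{coop} on $(-\infty,L)$ in dimension one. We have $V(-\infty)=(1,1)$, and $V'(L)=0$ if $L<\infty$.

The component $u$ of $V$ is positive. So is $v$: otherwise $v\equiv0$ and $u$ is concave and nonconstant, which is incompatible with both $u'(L)=0$ and $L=\infty$.

If $L=\infty$, Lemma \ref{linger} applied to $U_{\alpha_n}$ excludes the limit $C$, so $V(\infty)=0$. Then $V$ is a standing front, strictly monotone by the strong maximum principle, and $c=0$. If $L<\infty$, even reflection about $L$ gives a one-dimensional ground state of the system in which the species are exchanged. That system has parameters $(b,a,1/d)$ and speed $-c/\sqrt d$. Lemma \ref{sym} then gives $c<0$. Both cases contradict $c>0$.
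\end{proof}

\begin{lemma}\label{local}
Let $\alpha\in\cG$. Then $t_1(\alpha)>1$, and the kernel of the linearization is the direct sum of its radial part and the span of the $\partial_jU_\alpha$. If $t_2(\alpha)<1$, then every $\tilde\alpha<\alpha$ close to $\alpha$ lies in $\cN$, and every $\tilde\alpha>\alpha$ close to $\alpha$ lies in $\cD$.
\end{lemma}

\begin{proof}
On spherical harmonics of degree $l$ (on even and odd functions if $N=1$), the linearized system becomes $\varphi=T^{(l)}\varphi$, with $T^{(0)}=T$. The kernels of the operators $T^{(l)}$ are positive and strictly decreasing in $l$. Hence their spectral radii are strictly decreasing too. For $l=1$ there is the positive solution $-U_\alpha'$. So $1$ is the principal eigenvalue of $T^{(1)}$, and it is simple. This proves the first two assertions.

Let $t_2(\alpha)<1$, $U=U_\alpha$ and $\tilde U=U_{\tilde\alpha}$, with $\tilde\alpha\ne\alpha$ close to $\alpha$. By Lemma \ref{tp}(c), this pair has $t_2<1<t_1$. The difference $U-\tilde U$ is a nonzero solution of \eqref{lin}. Since $1$ is not an eigenvalue, $\tilde\alpha\notin\cG$. If $\tilde\alpha\in\cD$, the boundary data of $U-\tilde U$ are $U(R(\tilde\alpha))>0$, so $\alpha<\tilde\alpha$ by Lemma \ref{tp}(d). If $\tilde\alpha\in\cN$, they are $U'(R(\tilde\alpha))<0$, so $\alpha>\tilde\alpha$.
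\end{proof}

If $\cG$ is nonempty, it has a smallest element $\alpha_0$, and $(u^*,\alpha_0)\subset\cN$ by Proposition \ref{shoot}.

\begin{lemma}\label{lowest}
We have $t_2(\alpha_0)<1$.
\end{lemma}

\begin{proof}
Fix $U=U_{\alpha_0}$. Let $\tilde U$ be either $C$ on an arbitrary ball, or $U_\alpha$ on $B_{R(\alpha)}$ with $u^*<\alpha<\alpha_0$. If $t_2=1$ for this pair, we multiply \eqref{lin} for $U-\tilde U$ by the functions $P,Q$ of Lemma \ref{tp}(b) and integrate. This gives
\[
P(R)u'(R)+d\,Q(R)w'(R)=0,
\]
which is impossible because all four factors are negative. So $t_2\ne1$ for all these pairs.

We now apply Lemma \ref{tp}(c) repeatedly. For $\tilde U=C$ we have $t_2<1$ on small balls, hence on all balls. As $\alpha\downarrow u^*$, we have $U_\alpha\to C$ and $R(\alpha)\le\Lambda$. So $t_2<1$ for $\tilde U=U_\alpha$ with $\alpha$ near $u^*$, and hence for all $\alpha\in(u^*,\alpha_0)$. Letting $\alpha\uparrow\alpha_0$ gives $t_2(\alpha_0)\le1$. Theorem \ref{key} excludes equality.
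\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{sym} and \ref{exist}, a ground state exists if and only if $c>0$, and it has the stated symmetry. Let $c>0$. By Lemmas \ref{lowest} and \ref{local}, there is a maximal nonempty interval $(\alpha_0,\alpha_1)\subset\cD$. The function $t_2$ is continuous on $\cD\cup\cG$ and never equals $1$, by Theorem \ref{key}. So $t_2<1$ on $[\alpha_0,\alpha_1)$.

Suppose that $\alpha_1<1$. Since $\cN$ and $\cD$ are open, $\alpha_1\in\cG$. Continuity and Theorem \ref{key} give $t_2(\alpha_1)<1$. By Lemma \ref{local}, the points just below $\alpha_1$ lie in $\cN$, a contradiction. Therefore
\begin{equation}\label{class}
\cN=(u^*,\alpha_0),\qquad\cG=\{\alpha_0\},\qquad\cD=(\alpha_0,1),
\end{equation}
which proves (i). Since $t_2(\alpha_0)<1<t_1(\alpha_0)$, the radial kernel is trivial, and (ii) follows from Lemma \ref{local}.
\end{proof}

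\begin{proof}[Proof of Corollary \ref{cor}]
Let $U$ be the ground state, and let $Z(t)$ be the solution in the variables $(u,w)$. By the strong maximum principle, $Z(1)>U$ in the first case and $Z(1)<U$ in the second.

By Lemma \ref{tp}(c), the linearization at $U$ has $t_1>1$ on a large ball with Dirichlet conditions. With $\theta=t_1^{-1/2}<1$, there is a positive pair $E=(\varphi,\psi)$ such that $\LL_1\varphi=\theta au\psi$ and $\LL_2\psi=\theta bv\varphi$. Its components are comparable by Hopf's lemma. Extend $E$ by zero. For small $\varepsilon$, $U+\varepsilon E$ is a subsolution and $U-\varepsilon E$ is a supersolution, and the relevant one lies between $U$ and $Z(1)$. The solutions starting from them converge monotonically to steady states $V^+>U$ and $0\le V^-<U$.

A translate of $U$ cannot lie strictly below $U$, so $V^-=0$ by Theorem \ref{main}. The convergence is uniform because $Z\le U$. Next, the set of $h\in\R^N$ with $U(\cdot-h)\le V^+$ is closed and contains $0$. It is open by the strong maximum principle and Lemma \ref{comp}. Hence $V^+\ge U(0)$. Since $F,H>0$ at $U(0)$, the spatially constant solution starting from $U(0)$ increases to $(1,1)$. So $V^+=(1,1)$.
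\end{proof}

\begin{remark}
Formula \eqref{class} also classifies the monotone radial states in balls by their central height. Above the height of the nucleus they solve the Dirichlet problem $(u,v)=(0,1)$, and below it they solve the Neumann problem. We do not prove that every solution of \eqref{model} on the border between extinction and invasion converges to the nucleus. The scalar proofs of this fact use an energy or the zero number, and neither is available here. Theorem \ref{main} shows that the nucleus is the only ground state to which such a solution can converge.
\end{remark}

\appendix
\section{A comparison lemma and the proof of Lemma \ref{tp}}
Let $J$ be the Jacobian of $(F,H)$ with respect to $(u,w)$, and let $z=(1,2b)$. Since $J(0)z=(1-a,-b)$, we can fix $\eta\in(0,1)$ such that $Jz<0$ on $[0,\eta]^2$.

\begin{lemma}\label{comp}
Let $U:\R^N\to[0,1]^2$ solve \eqref{coop} and tend to $0$ at infinity, and let $K=\{\max(u,w)\ge\eta\}$. Let $V:\R^N\to[0,1]^2$ be a classical supersolution, and let $\Omega$ be open. If $U\le V$ on $\partial\Omega$ and on $K\cap\Omega$, then $U\le V$ in $\Omega$.
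\end{lemma}

\begin{proof}
Otherwise $\max_i(U_i-V_i)/z_i$ has a positive maximum $m$ over $\Omega$, attained for some $i$ at a point of $\Omega\setminus K$. At that point, $\hat V=\min\{U,V\}$ satisfies $0\le U-\hat V\le mz$, with equality in component $i$. Write $\mathbf F=(F,H)$. Cooperativity gives
\[
\mathbf F_i(U)-\mathbf F_i(V)\le\mathbf F_i(U)-\mathbf F_i(\hat V)\le m(\bar Jz)_i<0,
\]
where $\bar J$ is the mean of $J$ between $\hat V$ and $U$. So $\Delta(U_i-V_i)>0$ at a maximum, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tp}]
(a) The operator $T$ is compact, because $u\to0$ at infinity when $R=\infty$. We use Jentzsch's theorem \cite[Chapter V, \S6]{schaefer}. It states that for a compact integral operator on $L^2$ with almost everywhere positive kernel, the spectral radius is a positive, algebraically simple eigenvalue with a positive eigenfunction, and all other eigenvalues have smaller modulus.

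With respect to $s^{N-1}ds$, the kernel of $K_i$ is $y_i(\min\{r,s\})z_i(\max\{r,s\})$. Here $y_i,z_i$ are positive solutions of the homogeneous equation, $y_i$ is regular at $0$, $z_i$ satisfies the condition at $R$, and $y_i/z_i$ is strictly increasing. Hence, for $r<r'$ and $s<s'$, the minor
\[
K_i(r,s)K_i(r',s')-K_i(r,s')K_i(r',s)
\]
is positive if the intervals $(r,r')$ and $(s,s')$ overlap, and zero otherwise. This minor is the kernel of the exterior square $\Lambda^2K_i$ on $L^2(\{r<r'\})$. Any two intervals are both overlapped by an open set of intervals. So $\Lambda^2T$ has a positive kernel, as does $T$. The nonzero eigenvalues of $\Lambda^2T$ are the products of two eigenvalues of $T$, counted with multiplicity. Jentzsch's theorem for $T$ and for $\Lambda^2T$ gives (a).

(b) The operator $T^\sharp=K_2(au)K_1(bv)$ has the same structure as $T$, and the same nonzero eigenvalues as $T^*=(bv)K_2(au)K_1$. Let $Q_1>0$ and $Q$ be its first two eigenfunctions. Put $P_1=K_1(bvQ_1)$ and $P=K_1(bvQ)$. Then $Q_1\wedge Q$ is the principal eigenfunction of $\Lambda^2T^\sharp$. So, after a change of sign, $Q/Q_1$ is strictly decreasing. Applying $\Lambda^2(K_1(bv))$ shows that $P/P_1$ is strictly decreasing too. The function $Q$ changes sign, since it is orthogonal to the positive eigenfunction of $(T^\sharp)^*$. So does $P$, since $Q=K_2(auP)$. In the Neumann case $P_1(R),Q_1(R)>0$, which gives the last assertion.

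(c) For $R<\infty$, rescaling to a fixed ball gives norm convergence of $T_n$. Let $R=\infty$. The potentials are uniformly positive outside a fixed ball. If the lowest eigenvalue of $\LL_i^n$ tended to $0$, its normalized eigenfunction would keep positive mass in that ball. It would then converge, along a subsequence, to a null function of $\LL_i$, which is impossible. So the $K_i^n$ are uniformly bounded from $L^2$ to $H^1(B_{R_n})$. Extend them by zero.

If $h_n\rightharpoonup h$ in $L^2$, then $K_i^nh_n\to K_ih$ in $L^2_{\rm loc}$. As $u_n$ is uniformly small at infinity, $\sqrt{u_n}K_i^nh_n\to\sqrt uK_ih$ in $L^2$. Hence $\sqrt{u_n}K_i^n\to\sqrt uK_i$ in norm, and
\[
T_n=a(\sqrt{u_n}K_1^n)^*(\sqrt{u_n}K_2^n)(bv_n)\to T
\]
in norm. The convergence of $t_1$ and $t_2$ follows from (a).

For Neumann conditions, the lowest eigenvalues of $\LL_1$ and $\LL_2$ are at least $\min u$ and $\min v$. The second ones tend to infinity as $R\to0$. Therefore $t_2^2\le\|\Lambda^2T\|\le a^2b^2\|\Lambda^2K_1\|\,\|\Lambda^2K_2\|\to0$.

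(d) For $\theta\in[0,1]$, consider $\LL_1\varphi=au\psi$, $\LL_2\psi=\theta bv\varphi$ with the given boundary data. Since $\LL_i$ is positive definite, $y_i$ has positive boundary data. So the problem is equivalent to $\varphi=\theta T\varphi+h$ with a fixed $h>0$. It has a unique solution $\varphi^\theta$ for $\theta\ne1/t_1$.

We claim that $\varphi^\theta(0)\ne0$. Otherwise $\psi(0)\neq0$. We have
\[
\big(r^{N-1}y_1^2(\varphi/y_1)'\big)'=-r^{N-1}y_1au\psi,\qquad
d\big(r^{N-1}y_2^2(\psi/y_2)'\big)'=-\theta r^{N-1}y_2bv\varphi.
\]
If $\psi(0)<0$, these identities show that $\varphi/y_1$ is positive and increasing, and that $\psi/y_2$ is negative and nonincreasing, on $(0,R]$. The two boundary data then have opposite signs, a contradiction. The case $\psi(0)>0$ is the same with all signs reversed.

Finally, $\varphi^0(0)=h(0)>0$. Near $\theta=1/t_1$ we have $\varphi^\theta=e_1/(1-\theta t_1)+O(1)$ in $C[0,R]$, where $e_1$ is the spectral projection of $h$ and is positive on $[0,R)$. So $\varphi^\theta(0)$ is negative on $(1/t_1,1]$.
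\end{proof}

\end{document}
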